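\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Lim}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\title{Perron vectors and the compactification of spaces of convex projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\section{Introduction}

Consider a closed connected $n$-manifold $M$, $n\geq 2$, with fundamental group $\Gamma$, and the space $\T=\T^c_{\R\mathbb{P}^n}(M)$ of its marked convex projective structures. Assuming that $M$ is oriented and that $\Gamma$ is torsion-free, Gromov hyperbolic and virtually centerless, Alessandrini \cite{Al} proved the following. The space $\T$ is a closed semi-algebraic set of characters. The Hilbert lengths of the elements of $\Gamma$ define a compactification of $\T$ on which the mapping class group acts continuously. The cone over the boundary is an inverse limit of logarithmic limit sets, and it is the image of the points of $\T$ over a non-archimedean field. We give a short proof of all these statements (theorems \ref{thm:char}, \ref{thm:comp} and \ref{thm:nonarch}). Our only hypothesis, in force throughout, is that
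\begin{center}
\emph{$\Gamma$ has no non-trivial abelian normal subgroup.}
\end{center}
This is weaker than the hypothesis of \cite{Al}. Indeed, in a torsion-free hyperbolic group such a subgroup is infinite cyclic, so it is centralized by a subgroup of index at most two and lies in the virtual center.

The model for this compactification is Thurston's boundary of Teichm\"uller space, in the algebraic form given to it by Morgan and Shalen \cite{MS}. The main difficulty is to show that a sequence of structures with bounded lengths cannot degenerate. In \cite{Al} this rests on Benoist's closedness theorem \cite{Be}, on his Zariski density theorem, and on a valuation-theoretic proof that the character map sends closed invariant semi-algebraic sets to closed sets. Parreau \cite{Pa} later compactified general representation spaces by means of asymptotic cones and buildings; see also \cite{BIPP,FP}. To apply her result to $\T$ one still needs the closedness theorem. The shortest proof of that theorem known to us is due to Cooper and Tillmann \cite{CT1,CT2}. It combines an estimate on matrix entries, an existence theorem for spherical centers of convex sets, and a separate irreducibility theorem.

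Here one eigenvector replaces these tools. Let $S$ be a finite symmetric generating set of $\Gamma$, and let $\rho$ be a holonomy representation, preserving a convex cone $C$. The matrix
$$A_\rho=\sum_{s\in S}\rho(s)$$
has a Perron eigenvector $v\in\overline C$, with eigenvalue $r$. In the order defined by $C$, the equation $A_\rho v=rv$ gives $\rho(s)v\leq rv$ for every generator. Since $\Gamma$ has trivial center, this forces $v$ to be an interior point. Then $v$ defines a norm in which the generators have norm at most $r$ and the cone is uniformly non-degenerate. Finally $r$ is controlled by the traces of the words of length at most $n+1$, because it is an eigenvalue of $A_\rho$. Closedness, properness of the lengths, and an explicit bound for all lengths in terms of finitely many follow together. See sections \ref{sec:proj} and \ref{sec:comp}.

Several ingredients have earlier sources. The plan of conjugating until both domains and holonomies converge, and then comparing characters, is that of \cite{CT1}. Blondel and Nesterov \cite{BN} bounded the joint spectral radius of cone-preserving matrices by the spectral radius of their sum, and proposition \ref{prop:lengths} is an elementary analogue of Bochi's inequality \cite{Bo}. Mejstrik and Protasov \cite[thm.~1]{MP} showed that the Perron vector of the sum is simple and interior for an irreducible family. We do not assume irreducibility, and use instead the classical pigeonhole argument for centerless cocompact groups. What we believe to be new is the use of this vector to control the space $\T$.

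The compactification needs four classical theorems, stated where they are used: the Perron--Frobenius theorem, John's ellipsoid theorem, Procesi's finiteness theorem for traces, and Koszul's openness theorem. We use no result of \cite{Al}, and none of Benoist's theorems. The non-archimedean description in subsection \ref{sub:nonarch} follows standard lines and is included for completeness. The results of \cite{Al} on arbitrary semi-algebraic sets and character varieties are not needed, and we do not treat them or the application to the piecewise linear structure of Thurston's boundary.

\section{Cones and discrete groups}\label{sec:cones}

We put $d=n+1$ and $G=SL^{\pm}_d(\R)$, the group of matrices of determinant $\pm1$. Conjugation by $GL_d(\R)$ and by $G$ have the same orbits. We write $\|\cdot\|$ for the Euclidean norm and its operator norm, and $|\gamma|$ for the word length with respect to $S=S^{-1}$.

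\subsection{Norms defined by a cone}

By a \textbf{cone} we mean a non-empty open convex set $C\subset\R^d$, invariant under positive scalars, with $\overline C\cap-\overline C=\{0\}$. The linear forms that are positive on $\overline C\setminus\{0\}$ form the \textbf{dual cone} $C^*$. We write $x\leq y$ if $y-x\in\overline C$. Each $v\in C$ defines a norm
$$\|x\|_v=\inf\{c>0 \mid -cv\leq x\leq cv\},$$
and we use the same symbol for its operator norm. From the definition we have $\|v\|_v=1$ and
\begin{gather}
\|z\|_v\leq1\ \Rightarrow\ v+z\in\overline C,\qquad\quad
x,y\in\overline C\ \Rightarrow\ \|x\|_v\leq\|x+y\|_v,\label{eq:norm}\\
gC=C\ \text{ and }\ gv\leq cv\ \Rightarrow\ \|g\|_v\leq c.\label{eq:op}
\end{gather}
These norms are uniformly equivalent when $v$ ranges over a compact subset of $C$.

The set $\Omega_C=C/\R_{>0}$ is a properly convex domain, with Hilbert metric $\log(\|x\|_y\|y\|_x)$. If $g\in G$ preserves $C$, it moves $[x]$ by the distance $\log(\|g\|_x\|g^{-1}\|_x)$, and both factors are at least $1$. Hence the stabilizer of $C$ in $G$ acts properly on $\Omega_C$.

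\subsection{Limits of representations}

The first proposition is a form of Benz\'ecri's compactness theorem; compare \cite[thm.~7.1]{CLT}.

\begin{proposition}\label{prop:limit}
Let $\rho_k:\Gamma\to G$ preserve a cone $C_k$. Suppose that there are $v_k\in C_k$ and a constant $c$ such that $\rho_k(s)v_k\leq cv_k$ for all $k$ and all $s\in S$. Then, after conjugating and passing to a subsequence, $\rho_k$ converges to a representation that preserves a cone.
\end{proposition}

\begin{proof}
By John's theorem \cite{Jo}, every norm on $\R^d$ lies between $\|\cdot\|$ and $\sqrt d\,\|\cdot\|$ in suitable linear coordinates. So we may conjugate $\rho_k$ to obtain $\|x\|\leq\|x\|_{v_k}\leq\sqrt d\,\|x\|$. The vectors $v_k$ are now bounded, and so are the matrices $\rho_k(s)$, by \eqref{eq:op}. Along a subsequence, $v_k\to v$, $\rho_k\to\rho$, and $\overline{C_k}$ converges in the Chabauty topology to a closed convex set $D$, invariant under positive scalars and under $\rho(\Gamma)$.

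By \eqref{eq:norm}, $D$ contains the ball of radius $1/\sqrt d$ around $v$, and $\|x\|\leq\sqrt d\,\|x+y\|$ for all $x,y\in D$. Taking $y=-x$ gives $D\cap-D=\{0\}$. Thus the interior of $D$ is an invariant cone.
\end{proof}

The second proposition is well known, see \cite{GM,CT2}. We prove it with the commutator argument of Zassenhaus.

\begin{proposition}\label{prop:discrete}
A limit $\rho$ of discrete faithful representations $\rho_k:\Gamma\to G$ is discrete and faithful.
\end{proposition}

\begin{proof}
If $\|a-I\|,\|b-I\|\leq\frac1{10}$, the identity
$$aba^{-1}b^{-1}-I=\big((a-I)(b-I)-(b-I)(a-I)\big)a^{-1}b^{-1}$$
gives $\|aba^{-1}b^{-1}-I\|\leq\frac12\|b-I\|$.

If the statement fails, there are elements $\gamma\neq1$ with $\rho(\gamma)$ arbitrarily close to $I$. So we can fix $\gamma\neq 1$, and then $k$, such that $\|\rho_k(g\gamma g^{-1})-I\|<\frac1{10}$ whenever $|g|\leq d^2$. Let $\Delta$ be the normal closure of $\gamma$, and let $\delta\in\Delta\setminus\{1\}$ minimize $\|\rho_k(\delta)-I\|$. By the estimate and by minimality, $\delta$ commutes with $g\gamma g^{-1}$ for $|g|\leq d^2$.

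The linear span of $\{\rho_k(g\gamma g^{-1}) \mid |g|\leq j\}$ grows strictly with $j$ until it is invariant under conjugation by $\rho_k(\Gamma)$. This happens for some $j\leq d^2$. Hence $\delta$ commutes with all conjugates of $\gamma$, and the center of $\Delta$ is a non-trivial abelian normal subgroup of $\Gamma$, a contradiction.
\end{proof}

\section{Spaces of convex projective structures}\label{sec:proj}

\subsection{Holonomy representations}

A \textbf{marked convex projective structure} on $M$ is a diffeomorphism from $M$ to the quotient of an open properly convex set $\Omega\subset\R\mathbb P^n$ by a group of projective maps acting freely and properly. Two of them are identified if they differ, up to homotopy, by a projective isomorphism. The resulting space $\T$ has the topology induced by the $C^\infty$ topology on developing maps. (In \cite{Al} the definition is phrased with isotopies, and the space is then identified with its set of holonomy classes. Holonomy sees only the homotopy class of a marking, so that set is the space considered here.)

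Write $\Omega=\Omega_C$. The holonomy has a unique lift $\rho:\Gamma\to G$ preserving $C$, and this lift is discrete and faithful. Let $\Hol\subset\Hom(\Gamma,G)$ be the conjugation-invariant set of all these lifted holonomies. If $M$ is orientable, they take values in $SL_d(\R)$.

We use \textbf{Koszul's openness theorem} \cite{Ko} in its usual form, combined with the Ehresmann--Thurston principle (see \cite{CT2} for an exposition). It says that if $N$ is a closed convex projective manifold with lifted holonomy $\rho$, then every $\rho'$ close enough to $\rho$ is the lifted holonomy of a convex projective structure on $N$, whose developing map tends to the given one as $\rho'\to\rho$. In particular $\Hol$ is open.

We may assume that $\T\neq\emptyset$. Then $M$ is aspherical and $\Gamma$ is torsion-free. So if a discrete faithful representation of $\Gamma$ in $G$ preserves a cone $C$, it acts freely and properly on $\Omega_C$.

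\begin{lemma}\label{lem:dim}
If $\Gamma$ acts freely and properly on a contractible manifold $X$ without boundary, and $\dim X\leq n$, then $\dim X=n$ and $X/\Gamma$ is compact.
\end{lemma}

\begin{proof}
The manifold $X/\Gamma$ is homotopy equivalent to $M$, so $H_n(X/\Gamma;\mathbb Z/2)\neq0$.
\end{proof}

\subsection{The Perron vector}

Let $r_\rho$ be the spectral radius of $A_\rho=\sum_{s\in S}\rho(s)$. The Perron--Frobenius theorem for cones \cite{Bi} states that a linear map sending $\overline C$ into itself has an eigenvector in $\overline C$ whose eigenvalue is its spectral radius.

\begin{proposition}\label{prop:perron}
Let $\rho:\Gamma\to G$ be discrete and faithful, preserving a cone $C$. Then:
\begin{enumerate}
\item The number $r_\rho$ is an algebraically simple eigenvalue of $A_\rho$, with a right eigenvector $v\in C$ and a left eigenvector $f\in C^*$. Moreover $\rho(s)v\leq r_\rho v$ for all $s\in S$.
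\item The vectors $\rho(\gamma)v$ span $\R^d$, and the forms $f\rho(\gamma)$ span its dual.
\item The only cones preserved by $\rho$ are $C$ and $-C$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $v\in\overline C\setminus\{0\}$ satisfy $A_\rho v=r_\rho v$. All the summands $\rho(s)v$ lie in $\overline C$, so $\rho(s)v\leq r_\rho v$.

Suppose that $v\in\partial C$. Choose $x\in C$ and $c\geq r_\rho$ with $\rho(s)x\leq cx$ for all $s\in S$. The points $x_k=v+x/k\in C$ satisfy $\rho(s)x_k\leq cx_k$. By lemma \ref{lem:dim} there are $g_k\in\Gamma$ and positive multiples $y_k$ of $\rho(g_k)^{-1}x_k$ that stay in a compact subset of $C$. Since $[x_k]$ leaves every compact subset of $\Omega_C$, the $g_k$ take infinitely many values. On the other hand
$$\rho(g_k^{-1}sg_k)\,y_k\leq c\,y_k,$$
so by \eqref{eq:op} and discreteness the tuples $(g_k^{-1}sg_k)_{s\in S}$ take finitely many values. Two distinct elements $g_k,g_l$ therefore give the same tuple. Then $g_kg_l^{-1}\neq1$ is central in $\Gamma$, a contradiction.

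So the eigenspace of $r_\rho$ meets $C$ and avoids $\partial C\setminus\{0\}$. It is one-dimensional, because a plane meeting $C$ also meets $\partial C\setminus\{0\}$. The dual representation is discrete and faithful and preserves $C^*$, and its sum over $S=S^{-1}$ is the transpose of $A_\rho$. The same argument then gives $f\in C^*$. As $f(v)>0$, the vector $v$ is not in the image of $A_\rho-r_\rho I$, so the eigenvalue is algebraically simple.

2. If $W$ is the span of the orbit of $v$, lemma \ref{lem:dim} applied to $(C\cap W)/\R_{>0}$ gives $\dim W=d$. The dual statement is proved in the same way.

3. By part 1, any invariant cone $C'$ contains $v$ or $-v$, say $v$. Then $C\cap C'$ is an invariant cone. By lemma \ref{lem:dim}, $\Omega_{C\cap C'}/\Gamma$ is compact. It is open in each of the connected manifolds $\Omega_C/\Gamma$ and $\Omega_{C'}/\Gamma$, hence $C=C\cap C'=C'$.
\end{proof}

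By part 3 and asphericity, a marked structure is determined by the conjugacy class of its lifted holonomy. The bijection $\T\to\Hol/G$ is continuous, and its inverse is continuous by Koszul's theorem. From now on $\T=\Hol/G$.

\begin{proposition}\label{prop:compact}
If $\rho_k\in\Hol$ and the numbers $r_{\rho_k}$ are bounded, then, after conjugating and passing to a subsequence, $\rho_k$ converges to an element of $\Hol$.
\end{proposition}

\begin{proof}
Apply proposition \ref{prop:limit} to the Perron vectors of the $\rho_k$. We get a limit $\rho$ preserving a cone $C$. It is discrete and faithful by proposition \ref{prop:discrete}, so $N=\Omega_C/\rho(\Gamma)$ is a closed convex projective manifold by lemma \ref{lem:dim}.

By Koszul's theorem, for large $k$ the representation $\rho_k$ is the holonomy of a convex structure on $N$. It is also the holonomy of a convex structure on $M$. By part 3 of proposition \ref{prop:perron}, the two structures are quotients of the same domain by the same group. This gives a diffeomorphism $M\to N$ inducing the identity of $\Gamma$, so $\rho\in\Hol$.
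\end{proof}

\subsection{Characters}

By Procesi's theorem \cite{Pr}, there is a finite set $F_0\subset\Gamma$ such that each function $\rho\mapsto\tr\rho(\gamma)$ on $\Hom(\Gamma,G)$ is a polynomial in the coordinates of
$$\chi:\Hom(\Gamma,G)\to\R^{F_0},\qquad \chi(\rho)=(\tr\rho(\gamma))_{\gamma\in F_0}.$$
The image of $\chi$ is the \textbf{set of real characters}. Note that
\begin{equation}\label{eq:trace}
\tr A_\rho^{\,j}=\sum_{s_1,\dots,s_j\in S}\tr\rho(s_1\cdots s_j).
\end{equation}
By Newton's identities, the characteristic polynomial of $A_\rho$ thus depends polynomially on $\chi(\rho)$. The same holds for that of each $\rho(\gamma)$.

The next lemma is a standard property of absolutely irreducible representations. The Perron vector gives it directly.

\begin{lemma}\label{lem:rigid}
Let $\rho\in\Hol$ and $\sigma,\sigma_k\in\Hom(\Gamma,G)$. If $\chi(\sigma_k)\to\chi(\rho)$, then suitable conjugates of $\sigma_k$ converge to $\rho$. If $\chi(\sigma)=\chi(\rho)$, then $\sigma$ is conjugate to $\rho$.
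\end{lemma}

\begin{proof}
Take $v,f$ as in proposition \ref{prop:perron}, with $f(v)=1$. For large $k$, the characteristic polynomial $P_k$ of $A_{\sigma_k}$ has a simple real root $r_k$, with $r_k\to r_\rho$. The corresponding spectral projector has the form $x\mapsto f_k(x)v_k$. It equals $q_k(A_{\sigma_k})$, where $q_k(z)=P_k(z)/((z-r_k)P_k'(r_k))$. The polynomials $q_k$ converge to the analogous polynomial for $\rho$. Expanding in traces, we get for every $\gamma\in\Gamma$
$$f_k(\sigma_k(\gamma)v_k)=\tr\big(\sigma_k(\gamma)\,q_k(A_{\sigma_k})\big)\longrightarrow f(\rho(\gamma)v).$$
Choose $a_i,b_j\in\Gamma$ such that the matrix $X$ with rows $f\rho(a_i)$ and the matrix $Y$ with columns $\rho(b_j)v$ are invertible. Define $X_k,Y_k$ in the same way from $\sigma_k,f_k,v_k$. Then $X_k\sigma_k(\gamma)Y_k\to X\rho(\gamma)Y$ for all $\gamma$. In particular $X_kY_k$ is eventually invertible, and
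$$Y_k^{-1}\sigma_k(\gamma)Y_k=(X_kY_k)^{-1}X_k\sigma_k(\gamma)Y_k\longrightarrow Y^{-1}\rho(\gamma)Y.$$
For the second statement, use the constant sequence $\sigma_k=\sigma$, for which $Y_k$ can be taken constant.
\end{proof}

\begin{theorem}\label{thm:char}
The map $\chi$ induces a homeomorphism from $\T$ onto a closed semi-algebraic subset of $\R^{F_0}$, which is a finite union of connected components of the set of real characters. The set $\Hol$ is a finite union of connected components of $\Hom(\Gamma,G)$. If $M$ is orientable, the same holds with $SL_{n+1}(\R)$ in place of $G$.
\end{theorem}

\begin{proof}
If $\rho_k\in\Hol$ and $\chi(\rho_k)$ converges, then $r_{\rho_k}$ is bounded, so the limit lies in $\chi(\Hol)$ by proposition \ref{prop:compact}. Thus $\chi(\Hol)$ is closed. By lemma \ref{lem:rigid}, the map $\Hol/G\to\chi(\Hol)$ is a homeomorphism and $\Hol=\chi^{-1}(\chi(\Hol))$. So $\Hol$ is closed, as well as open, in the real algebraic set $\Hom(\Gamma,G)$. It is therefore a finite union of components, and semi-algebraic. Its image under the polynomial map $\chi$ is semi-algebraic too.

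If $\chi(\sigma_k)\to\chi(\rho)$ with $\rho\in\Hol$, then $\sigma_k\in\Hol$ for large $k$, by lemma \ref{lem:rigid} and the openness of $\Hol$. So $\chi(\Hol)$ is open and closed in the semi-algebraic set of real characters. The last statement follows by restriction, since then $\Hol\subset\Hom(\Gamma,SL_{n+1}(\R))$.
\end{proof}

\section{Compactification}\label{sec:comp}

\subsection{Length functions}

For $x=[\rho]\in\T$, let $e_\gamma(x)\geq1$ be the ratio between the largest and the smallest modulus of an eigenvalue of $\rho(\gamma)$. This is a continuous semi-algebraic function on $\T\subset\R^{F_0}$. Its logarithm $\ell_\gamma(x)$ is the translation length of $\gamma$ in the Hilbert metric \cite[prop.~2.1]{CLT}. Since the smallest modulus is at most $1$,
\begin{equation}\label{eq:trbound}
|\tr\rho(\gamma)|\leq d\,e_\gamma(x).
\end{equation}
We write $\ell=(\ell_\gamma)_{\gamma\in\Gamma}:\T\to\R^\Gamma$, with the product topology on $\R^\Gamma$. We also put
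$$B=\{\gamma\in\Gamma \mid |\gamma|\leq d\},\qquad \mu(y)=\max_{\gamma\in B}y_\gamma,\qquad h(x)=\mu(\ell(x))+\log(2d\cdot\#S).$$

\begin{proposition}\label{prop:lengths}
The function $h:\T\to(0,\infty)$ is proper, and $\ell_\gamma\leq2|\gamma|\,h$ for every $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
Let $x=[\rho]$ and $a=\frac12e^{h(x)}=d\cdot\#S\cdot\max_{\gamma\in B}e_\gamma(x)$. By \eqref{eq:trace} and \eqref{eq:trbound}, $|\tr(A_\rho/a)^j|\leq1$ for $1\leq j\leq d$. By Newton's identities and induction, the coefficients of the characteristic polynomial of $A_\rho/a$ have modulus at most $1$. Its roots then have modulus less than $2$, that is,
$$r_\rho<e^{h(x)}.$$
Hence the sublevel sets of $h$ are compact, by proposition \ref{prop:compact}. If $v$ is the Perron vector, \eqref{eq:op} gives $\|\rho(s)\|_v\leq r_\rho$ for $s\in S$. Therefore $e_\gamma(x)\leq\|\rho(\gamma)\|_v\|\rho(\gamma^{-1})\|_v\leq r_\rho^{2|\gamma|}$.
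\end{proof}

\subsection{The boundary and the group action}

Let $\hat\T=\T\cup\{\infty\}$ be the one-point compactification. We define $\overline\T$ as the closure of the graph of $\ell/h$ in the compact metrizable space
$$\hat\T\times\prod_{\gamma\in\Gamma}[0,2|\gamma|].$$
The graph is a copy of $\T$, open and dense in $\overline\T$. Its complement $\partial\T$ is the part of $\overline\T$ lying over $\infty$, which we regard as a compact subset of $\R^\Gamma$.

Let $\Lim\subset\R^\Gamma$ be the set of all limits $\lim\ell(x_k)/\tau_k$ with $x_k\in\T$ and $\tau_k\to+\infty$. For a finite set $F\subset\Gamma$, define $\Lim_F\subset\R^F$ in the same way, using $\ell_F=(\ell_\gamma)_{\gamma\in F}$. By definition, $\Lim_F$ is the \textbf{logarithmic limit set} of the image of $(e_\gamma)_{\gamma\in F}$. We denote the spherical quotient $(\Lim_F\setminus\{0\})/\R_{>0}$ by $\partial_F\T$.

\begin{theorem}\label{thm:comp}
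The compactification $\overline\T$ has the following properties.
\begin{enumerate}
\item Its boundary is $\partial\T=(\Lim\setminus\{0\})/\R_{>0}$. A sequence $x_k\in\T$ converges to $[y]\in\partial\T$ if and only if $\ell(x_k)/\tau_k\to y$ for some $\tau_k\to+\infty$.
\item The action of the mapping class group of $M$ on $\T$ extends to an action by homeomorphisms on $\overline\T$.
\item For finite $F\supset B$ the map $\ell_F$ is proper. Over these sets $F$, the coordinate projections give $\Lim=\varprojlim\Lim_F$ and $\partial\T=\varprojlim\partial_F\T$, and all the maps involved are surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Suppose that $\ell(x_k)/\tau_k\to y$ with $\tau_k\to+\infty$. Then $h(x_k)/\tau_k\to\mu(y)$, so $0\leq y_\gamma\leq2|\gamma|\mu(y)$ by proposition \ref{prop:lengths}. If $y\neq0$, it follows that $\mu(y)>0$, that $h(x_k)\to\infty$, and that $x_k\to(\infty,y/\mu(y))$ in $\overline\T$.

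Conversely, if $x_k\to(\infty,y)$, then $\tau_k=h(x_k)\to\infty$ by properness, so $y\in\Lim$ and $\mu(y)=1$. Thus $\partial\T=\{y\in\Lim \mid \mu(y)=1\}$. The map $y\mapsto y/\mu(y)$ identifies the spherical quotient of $\Lim$ with this slice.

2. A mapping class $\phi$ acts on $\T$ by a homeomorphism, with $\ell_\gamma(\phi x)=\ell_{\phi_*^{-1}\gamma}(x)$. This permutation of coordinates defines an action on $\Lim$, hence on $\partial\T$. By part 1, if $x_k\in\T$ converges to $z\in\overline\T$, then $\phi x_k\to\phi z$. As $\T$ is dense and $\overline\T$ is metrizable, $\phi$ is continuous on $\overline\T$. The same applies to $\phi^{-1}$.

3. The map $\ell_F$ is proper because $h$ is. If $\ell_F(x_k)/\tau_k$ converges, then $h(x_k)/\tau_k$ is bounded, so by proposition \ref{prop:lengths} a subsequence of $\ell(x_k)/\tau_k$ converges in $\R^\Gamma$. Hence $\Lim$ projects onto $\Lim_F$. The projection preserves $\mu$, which is positive away from $0$. So $\partial_F\T$ is identified with the slice $\mu=1$ of $\Lim_F$, and this slice is the projection of $\partial\T$. A compact subset of $\R^\Gamma$ is the inverse limit of its finite-dimensional projections. This proves the statement for $\partial\T$, and the one for $\Lim$ follows by scaling.
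\end{proof}

The space $\overline\T$ is the compactification defined in \cite{Al}. There, a sequence leaving every compact set converges when $\ell_F(x_k)$ has a limit direction for each finite $F$ such that $\ell_F$ is proper. The sets $F\supset B$ are cofinal among these, and for them the condition says exactly that $\ell(x_k)/h(x_k)$ converges.

\subsection{Boundary points and Hahn series}\label{sub:nonarch}

Let $m=\max(1,\dim\T)$, and let $\F=\R((t^{\R^m}))$ be the real closed field of Hahn series with exponents in the lexicographically ordered group $\R^m$. For $a\in\F^*$, let $w(a)\in\R$ be the first coordinate of the least exponent of $a$. The set $\T$ and the functions $e_\gamma$ extend to any real closed field containing $\R$. By Tarski's transfer principle, the points of $\T(\F)$ are characters of representations in $SL^\pm_d(\F)$.

The argument below is the usual passage through a Robinson field (compare \cite{Pa,BIPP}), followed by an embedding in $\F$ as in \cite{Al}. Besides transfer, it uses these standard facts.
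\begin{enumerate}
\item[(a)] A closed semi-algebraic set is a finite union of sets defined by finitely many weak polynomial inequalities \cite[thm.~2.7.2]{BCR}.
\item[(b)] Let $\tau_k\to+\infty$, and let $\omega$ be a non-principal ultrafilter. For a real sequence put $w_\omega(a)=-\lim_\omega\tau_k^{-1}\log|a_k|$. The ring of sequences with $w_\omega>-\infty$, modulo those with $w_\omega=+\infty$, is a real closed field $\R_\omega\supset\R$. Non-negative sequences have non-negative classes, and $w_\omega$ is a valuation compatible with the order and trivial on $\R$ \cite{LR}.
\item[(c)] Let $K\supset\R$ be real closed, of transcendence degree at most $m$. The value group $\Lambda$ of the convex hull of $\R$ in $K$ is a $\mathbb Q$-vector space of dimension at most $m$ (Abhyankar). The valued field $K$ embeds over $\R$ in $\R((t^\Lambda))$ (Kaplansky). An ordered $\mathbb Q$-vector space of dimension at most $j$ embeds in the lexicographic $\R^j$ (Hahn). See \cite{ZS,Ka,PC}.
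\end{enumerate}

\begin{theorem}\label{thm:nonarch}
We have $\Lim=\big\{(-w(e_\gamma(x)))_{\gamma\in\Gamma} \mid x\in\T(\F)\big\}$.
\end{theorem}

\begin{proof}
Let $x\in\T(\F)$ and $y_\gamma=-w(e_\gamma(x))$. Given $k$, choose rationals $a_\gamma<y_\gamma<b_\gamma$ with $b_\gamma-a_\gamma<1/k$. The system
$$x\in\T,\qquad T>k,\qquad T^{a_\gamma}<e_\gamma(x)<T^{b_\gamma}\quad\text{for }|\gamma|\leq k$$
has a solution in $\F$, with $T=t^{(-1,0,\dots,0)}$. By transfer it has a real solution $(x_k,T_k)$. Then $\ell(x_k)/\log T_k\to y$, so $y\in\Lim$.

Conversely, let $y=\lim\ell(x_k)/\tau_k\in\Lim$. The value $y=0$ is attained at real points, so assume $y\neq0$. By \eqref{eq:trbound}, the coordinates of the $x_k$ define a point $\xi\in\R_\omega^{F_0}$. The graph of $e_\gamma$ is closed by theorem \ref{thm:char}. So by (a), $\omega$-almost all the points $(x_k,e_\gamma(x_k))$ satisfy one of the systems of weak inequalities describing it, and these inequalities pass to $\R_\omega$. Hence $\xi\in\T(\R_\omega)$, and $e_\gamma(\xi)$ is the class of the sequence $e_\gamma(x_k)$. In particular $-w_\omega(e_\gamma(\xi))=y_\gamma$.

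Let $K$ be the real closure of $\R(\xi)$ in $\R_\omega$. It contains every $e_\gamma(\xi)$, by transfer. Its transcendence degree is at most $m$, because $\xi$ satisfies the equations of the Zariski closure of $\T$. On $K^*$, the valuation $w_\omega$ factors through a non-decreasing homomorphism $\beta:\Lambda\to\R$, which is non-zero since $y\neq0$. Embed the ordered group $\ker\beta$ in $\R^{m-1}$, and extend this map $\mathbb Q$-linearly to $\beta':\Lambda\to\R^{m-1}$. Then $(\beta,\beta'):\Lambda\to\R^m$ is an embedding of ordered groups. By (c) we obtain an embedding $K\to\F$ over $\R$ under which $w$ restricts to $w_\omega$. The image of $\xi$ is the required point of $\T(\F)$.
\end{proof}

\end{document}
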